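\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newenvironment{example}
	{\refstepcounter{equation}\medskip\noindent{\bf Example \theequation.}}
	{\medskip}

\newcommand{\Hom}{{\rm Hom}}
\renewcommand{\hom}{{\rm hom}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\bbar}[1]{\overline{#1}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\rgr}{gr-\!}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}

\title[Twistings and equivalences of graded categories]{Twistings, quasi-Veronese algebras, and equivalences of graded categories}
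\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Sierra showed that connected graded algebras $A$ and $B$ with $A_1 \neq 0$ have equivalent graded module categories only if they are Zhang twists of each other. We remove the hypothesis on $A_1$ and find exactly which degree zero parts may replace the base field:

\medskip
\noindent{\bf Theorem.}
{\it For an algebra $R$ over a field, the following are equivalent:

(1) Any two $\nat$-graded algebras with degree zero part $R$ and equivalent graded module categories are Zhang twists of each other.

(2) $R$ is not a triangular matrix ring, and every invertible $R$-bimodule is free of rank one on the right.}
\medskip

We also let $A$ be any noetherian $\nat^n$-graded algebra with $\rgr A$ indecomposable, and classify all algebras $B$, graded by finitely generated abelian groups, with $\rgr B \simeq \rgr A$. Every such equivalence is composed of quasi-Veronese equivalences, graded Morita equivalences, and one twist by invertible bimodules.
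\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Morita problem for graded algebras. Given a graded algebra $A$ over a field $k$, we wish to list the graded algebras $B$ whose category $\rgr B$ of graded right modules is equivalent to $\rgr A$.

The basic result is due to Zhang \cite[Theorem~3.5]{Zh}. If $A$ and $B$ are connected graded (that is, $\nat$-graded with degree zero part $k$) and $A_1 \neq 0$, then $\rgr A \simeq \rgr B$ if and only if $B$ is isomorphic to a {\em Zhang twist} of $A$. Sierra \cite{Si1} showed that $B$ is isomorphic to a Zhang twist of $A$ precisely when the $\zed$-algebras $\bbar{A} = \bigoplus_{i,j} A_{j-i}$ and $\bbar{B} = \bigoplus_{i,j} B_{j-i}$ are isomorphic, and she used this to give a new proof of Zhang's theorem under the same hypotheses.

For general graded rings there are Morita-type criteria \cite[Section~2]{Si1}, \cite[Section~2]{Si2}. They reduce the problem to understanding the autoequivalences of $\rgr A$, which is carried out in \cite{Si2} for the Weyl algebra. The description of twists as the equivalences that preserve all shifts of the free module has been extended to monoidal categories \cite{LW} and to semigroups \cite{HMS}. Our question is a different one: when does an {\em arbitrary} equivalence come from a twist?

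We first find the exact range of validity of the Zhang--Sierra theorem. Call a ring $R$ {\em triangular} if $(1-e)Re = 0$ for some idempotent $e \neq 0,1$.

\begin{theorem}\label{ithm-range}
{\em (Theorem~\ref{thm-range})}
For a $k$-algebra $R$ the following are equivalent:

(1) Whenever $A$ and $B$ are $\nat$-graded algebras with $A_0 \cong B_0 \cong R$ and $\rgr A \simeq \rgr B$, we have $\bbar{A} \cong \bbar{B}$; that is, $B$ is a Zhang twist of $A$.

(2) $R$ is not triangular, and every invertible $R$-bimodule is free of rank one as a right module.
\end{theorem}

Taking $R = k$ shows that the hypothesis $A_1 \neq 0$ is unnecessary. Condition (2) also holds for local algebras, for $M_r(k)$, and for commutative domains with trivial Picard group.

We next allow several gradings, and drop all assumptions on $B$. A new source of equivalences then appears. If $A$ is $\zed^n$-graded and $\alpha: \Gamma \to \zed^n$ is a homomorphism with finite cokernel, there is a $\Gamma$-graded {\em quasi-Veronese algebra} $A^{[\alpha]}$ with $\rgr A^{[\alpha]} \simeq \rgr A$. When $\alpha$ is an isomorphism, this is just $A$ with its degrees relabelled. As in \cite{Si1}, an algebra is {\em fully graded} if its support generates the grading group.

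\begin{theorem}\label{ithm-conn}
{\em (Corollary~\ref{cor-conn}, Theorem~\ref{thm-multi})}
Let $A$ be a fully graded $\nat^n$-graded algebra with $A_0 = k$.

(1) Let $B$ be any algebra graded by a finitely generated abelian group. Then $\rgr A \simeq \rgr B$ if and only if $B$ is graded Morita equivalent to a Zhang twist of some $A^{[\alpha]}$.

(2) Let $B$ be a fully graded $\nat^m$-graded algebra with $B_0 = k$. Then $\rgr A \simeq \rgr B$ if and only if $m = n$ and $B$ is a Zhang twist of $A^{[\alpha]}$ for some $\alpha \in GL_n(\zed)$.
\end{theorem}

No finite generation is assumed here. Our main theorem allows a general $A_0$. It uses {\em bimodule twists}, in which each row and column of $\bbar{A}$ is altered by a Morita equivalence of $A_0$; see Section~\ref{sec-three}.

\begin{theorem}\label{ithm-main}
{\em (Theorem~\ref{thm-main})}
Let $A$ be an $\nat^n$-graded algebra such that $\rgr A$ is indecomposable. Assume that $A_0$ has no infinite set of orthogonal idempotents, and that $A$ is either finitely generated over $A_0$ or not triangular. (Both assumptions hold if $A$ is right noetherian.) Then there is an integer $t \geq 1$, depending only on $A_0$, with the following property.

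An algebra $B$ graded by a finitely generated abelian group satisfies $\rgr A \simeq \rgr B$ if and only if, for some $\alpha$, the algebras $A^{[\alpha]}$ and $B^{[t]}$ are graded Morita equivalent to algebras that are bimodule twists of each other. If $A_0$ is semiperfect, then Zhang twists suffice.
\end{theorem}

One might hope that these operations account for all equivalences between $\nat$-graded algebras, or between noetherian $\zed$-graded algebras. Both statements are false. In Section~\ref{sec-counter} we show that Theorem~\ref{ithm-main} fails if any one of its hypotheses on $A$ is omitted. We do not consider nonabelian grading groups.

Our method is to attach to $A$ a partially ordered set $X$ that depends only on $\rgr A$. Its points generalize the indecomposable projectives used in the proofs of Zhang and Sierra. Following \cite{Si2}, we pull the shift functors of $\rgr B$ back to $\rgr A$, and obtain a second group action on $X$. We then construct a finite-to-one map $X \to \reals^n$ that turns both actions into translations.

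For Cayley graphs of $\zed^n$ of finite valency, rigidity of this kind is due to Ryabchenko \cite{Ry}; see \cite{MMV} for nilpotent groups. For periodic graphs of finite valency, related results have been obtained from barycentric placements \cite{ME}. Our graphs may have infinite valency, and we use instead minimal positive eigenfunctions, adapting the classical argument of Choquet and Deny \cite{CD}.

{\bf Notation.} All algebras are $k$-algebras, all functors are $k$-linear, and $k$ acts centrally on bimodules. Graded algebras are nonzero and unital. Grading groups are finitely generated and abelian, and an $\nat^n$-graded algebra is a $\zed^n$-graded algebra supported in $\nat^n$. We write $\hom$ for degree-preserving module maps, $\Supp M = \{g \mid M_g \neq 0\}$, and $M\ang{g}_h = M_{h-g}$. A category is {\em indecomposable} if it is not a product of two nonzero categories. We identify isomorphic graded algebras.

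For a module or family of modules $\mathcal{M}$, we let $\add \mathcal{M}$ be the class of direct summands of finite direct sums of members of $\mathcal{M}$. Finitely generated projectives are preserved by equivalences, and a family of them generates $\rgr A$ if and only if its $\add$ contains every $A\ang{g}$.

\section{$G$-algebras and three kinds of equivalence}\label{sec-three}

In this section we recall what we need from \cite{Si1} and define the operations that appear in our theorems.

If $A$ is $G$-graded, its {\em associated $G$-algebra} is $\bbar{A} = \bigoplus_{g,h \in G} \bbar{A}_{g,h}$, where $\bbar{A}_{g,h} = A_{h-g} = \hom(A\ang{h}, A\ang{g})$, with matrix multiplication. Isomorphisms of $G$-algebras are required to preserve each component. The category $\rgr A$ is that of unitary right $\bbar{A}$-modules.

\begin{proposition}\label{prop-sierra}
{\em (\cite[Proposition~2.1, Theorem~3.6, Corollary~4.4]{Si1})}
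Let $A$ be $G$-graded and let $B$ be $\Gamma$-graded.

(1) Let $(P_\gamma)_{\gamma \in \Gamma}$ be finitely generated projectives that generate $\rgr A$, and suppose that $\bbar{B} \cong \bigoplus_{\gamma, \delta} \hom(P_\delta, P_\gamma)$. Then $M \mapsto \bigoplus_\gamma \hom(P_\gamma, M)$ is an equivalence $\rgr A \to \rgr B$ that takes $P_\gamma$ to $B\ang{\gamma}$.

(2) If $G = \Gamma$, then $B$ is a Zhang twist of $A$ if and only if $\bbar{A} \cong \bbar{B}$, if and only if some equivalence $\rgr A \to \rgr B$ takes $A\ang{g}$ to $B\ang{g}$ for all $g$. \qed
\end{proposition}

Let $\alpha: \Gamma \to G$ be a homomorphism, and let $P \in \rgr A$ be a finitely generated projective such that the modules $P\ang{\alpha\gamma}$ generate $\rgr A$. Define a $\Gamma$-graded algebra
\[ E(P, \alpha) = \bigoplus_{\gamma \in \Gamma} \hom(P\ang{\alpha \gamma}, P), \]
with product $a b = a \circ b\ang{\alpha\gamma}$ for $a$ of degree $\gamma$. This is a twisted endomorphism ring in the sense of \cite{Si2}. Proposition~\ref{prop-sierra}(1) gives an equivalence
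\[ F_{P,\alpha}: \rgr A \to \rgr E(P,\alpha), \qquad M \mapsto \bigoplus_\gamma \hom(P\ang{\alpha\gamma}, M). \]
It takes $P$ to the free module of rank one, and $F_{P,\alpha}(M\ang{\alpha\gamma}) = F_{P,\alpha}(M)\ang{\gamma}$.

The algebras $E(P, {\rm id})$ are the algebras {\em graded Morita equivalent} to $A$; this is an equivalence relation \cite{GG}. If $\alpha$ has finite cokernel and $C$ is a set of coset representatives for $\alpha(\Gamma)$ in $G$, the {\em quasi-Veronese algebra} is
\[ A^{[\alpha]} = E\Bigl(\bigoplus_{c \in C} A\ang{c}, \alpha\Bigr), \qquad A^{[\alpha]}_\gamma = (A_{\alpha\gamma + c' - c})_{c, c' \in C}. \]
We write $A^{[r]}$ when $\alpha$ is multiplication by an integer $r \neq 0$ on $G$. For $G = \zed$ and $r>0$ this construction is due to Mori \cite{Mo}. If $F: \rgr A \to \rgr A^{[\alpha]}$ is the equivalence above, then $E(P,\alpha) \cong E(FP, {\rm id})$. Thus {\em every $E(P,\alpha)$ is graded Morita equivalent to $A^{[\alpha]}$}. In particular, the choice of $C$ matters only up to graded Morita equivalence.

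Now let $A$ and $B$ both be $G$-graded. Given invertible $(A_0, B_0)$-bimodules $L_g$ for $g \in G$, put $L_g^* = \Hom_{B_0}(L_g, B_0)$. The modules $L_g \otimes_{B_0} B\ang{g}$ have endomorphism $G$-algebra
\begin{equation}\label{eq-bimod}
\bigoplus_{g,h \in G} L_g \otimes_{B_0} B_{h-g} \otimes_{B_0} L_h^*,
\end{equation}
where multiplication uses the evaluation maps $L_h^* \otimes L_h \to B_0$. We call $A$ a {\em bimodule twist} of $B$ if $\bbar{A}$ is isomorphic to a $G$-algebra of this form. If each $L_g$ is free of rank one over $B_0$, then \eqref{eq-bimod} is isomorphic to $\bbar{B}$, and $A$ is a Zhang twist of $B$.

\begin{lemma}\label{lem-bimod}
$A$ is a bimodule twist of $B$ if and only if there is an equivalence $\Phi: \rgr A \to \rgr B$ with $\add \Phi(A\ang{g}) = \add B\ang{g}$ for all $g$. In particular, the relation is symmetric.
\end{lemma}

\begin{proof}
The functor $L \mapsto L \otimes_{B_0} B\ang{g}$ is an equivalence from finitely generated projective $B_0$-modules to $\add B\ang{g}$. So if $\Phi$ is given, then $\Phi(A\ang{g}) \cong L_g \otimes B\ang{g}$ for a progenerator $L_g$ with endomorphism ring $A_0$, and $\Phi$ identifies $\bbar{A}$ with \eqref{eq-bimod}. For the converse, apply Proposition~\ref{prop-sierra}(1) to the modules $L_g \otimes B\ang{g}$.
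\end{proof}

\section{The poset of projectives}\label{sec-poset}

We now extract a combinatorial invariant from $\rgr A$. As the Krull--Schmidt theorem is not available, we replace indecomposable projectives by projectives whose endomorphism ring is not triangular. Note that $\hom(N,N)$ is triangular exactly when $N = N_1 \oplus N_2$, with $N_1, N_2 \neq 0$ and $\hom(N_1, N_2) = 0$.

A {\em triangulation of length $t$} of a ring $R$ is a sequence $e_1, \ldots, e_t$ of nonzero orthogonal idempotents with sum $1$, such that $e_j R e_i = 0$ for $j > i$ and no $e_i R e_i$ is triangular. This notion comes from \cite{BHKP}, where non-triangular rings are called semicentral reduced. The analogy with idempotents in semiperfect rings is developed in \cite{AW}.

If $R$ has no triangulation, then $(1-e)Re = 0$ for some $e \neq 0,1$, and one of $eRe$ and $(1-e)R(1-e)$ again has no triangulation. Iterating produces infinitely many orthogonal idempotents. Hence every ring with no infinite set of orthogonal idempotents has a triangulation.

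For the rest of this section, $A$ is $\nat^n$-graded and $e_1, \ldots, e_t$ is a triangulation of $A_0$. Put
\[ X = X_A = \{1, \ldots, t\} \times \zed^n, \qquad P_{(i,g)} = e_i A\ang{g}. \]
The $P_x$ generate $\rgr A$, and their endomorphism rings are not triangular. For $x = (i,g)$ and $y = (j,h)$ we have $\hom(P_y, P_x) = e_i A_{h-g} e_j$. Let $\leq$ be the transitive relation generated by setting $x \leq y$ when this space is nonzero. If $x \leq y$, then $h - g \in \nat^n$, and $i \leq j$ if $h = g$. So $\leq$ is a partial order with finite intervals. The group $\zed^n$ acts freely on $X$ by $(i,g) + h = (i, g+h)$, preserving the order, and $P_{x+h} = P_x\ang{h}$.

\begin{lemma}\label{lem-conn}
The category $\rgr A$ is indecomposable if and only if the poset $X$ is connected. If $t = 1$, the components of $X = \zed^n$ are the cosets of the subgroup generated by $\Supp A$.
\end{lemma}

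\begin{proof}
For a component $Y$ of $X$ and $M \in \rgr A$, the space $M^Y = \bigoplus_{(i,g) \in Y} M_g e_i$ is a submodule, and $M = \bigoplus_Y M^Y$ naturally. Thus $\rgr A$ is a product of nonzero categories indexed by the components. Conversely, in any product decomposition of $\rgr A$, each $P_x$ lies in a single factor, and comparable points give the same factor. Since the $P_x$ generate, there is only one nonzero factor if $X$ is connected. The last statement is clear.
\end{proof}

\begin{lemma}\label{lem-split}
Let $Y \subseteq X$, and let $N \in \add\{P_x \mid x \in Y\}$ be nonzero. If $\hom(N,N)$ is not triangular, then there is exactly one $x \in X$ with $N \in \add P_x$, and $x \in Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is finite. We first show, by induction on $|Y|$, that any $N \in \add\{P_x \mid x \in Y\}$ is a direct sum of modules $N_x \in \add P_x$ with $x \in Y$. Let $x$ be minimal in $Y$. Then $N$ is the image of an idempotent endomorphism $\epsilon$ of some $M = M_1 \oplus M_2$, where $M_1 \in \add P_x$ and $M_2 \in \add\{P_y \mid y \in Y,\ y \neq x\}$. By minimality $\hom(M_1, M_2) = 0$, so $\epsilon M_1 \subseteq M_1$. Thus $N_x = \epsilon M_1 = N \cap M_1$ is a summand of $M_1$, hence of $M$, and hence of $N$. The quotient $N/N_x$ is the image of the idempotent induced on $M/M_1 \cong M_2$, and induction applies.

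Now choose $x$ minimal subject to $N_x \neq 0$. Then $\hom(N_x, \bigoplus_{y \neq x} N_y) = 0$, so $N = N_x$ if $\hom(N,N)$ is not triangular. If also $N \in \add P_y$, then $\hom(P_x,P_y)$ and $\hom(P_y,P_x)$ are both nonzero, and so $x = y$.
\end{proof}

\begin{proposition}\label{prop-poset}
Let $B$ be $\nat^m$-graded with a triangulation of $B_0$, and let $Q_y$, $y \in X_B$, be the corresponding projectives. For any equivalence $\Phi: \rgr A \to \rgr B$ there is a unique map $f: X_A \to X_B$ with $\add \Phi(P_x) = \add Q_{f(x)}$ for all $x$, and $f$ is an isomorphism of posets.
\end{proposition}

\begin{proof}
Let $\Psi$ be a quasi-inverse of $\Phi$. Lemma~\ref{lem-split} gives unique maps $f$ and $f'$ with $\Phi(P_x) \in \add Q_{f(x)}$ and $\Psi(Q_y) \in \add P_{f'(y)}$. Then $P_x \in \add P_{f'f(x)}$, so $f'f = {\rm id}$, and likewise $ff' = {\rm id}$. Hence $Q_{f(x)} \in \add \Phi(P_x)$. Whether $\hom(M,N)$ vanishes depends only on $\add M$ and $\add N$, so $f$ and $f'$ preserve the order.
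\end{proof}

When $B$ is arbitrary, its grading group still acts on $X$.

\begin{corollary}\label{cor-action}
Let $B$ be any $\Gamma$-graded algebra and let $\Phi: \rgr A \to \rgr B$ be an equivalence. Then $\Gamma$ acts on $X$ by order automorphisms, with finitely many orbits, in such a way that
\[ \add \Phi(P_x)\ang{\gamma} = \add \Phi(P_{\gamma \cdot x}) \quad \text{for all $\gamma \in \Gamma$ and $x \in X$.} \]
\end{corollary}

\begin{proof}
Let $\Psi$ be a quasi-inverse of $\Phi$, and apply Proposition~\ref{prop-poset} to the autoequivalences $M \mapsto \Psi(\Phi(M)\ang{\gamma})$. By uniqueness the resulting automorphisms define an action. Choose a finite set $Y \subseteq X$ with $\Psi(B) \in \add\{P_x \mid x \in Y\}$. The modules $\Psi(B\ang{\gamma})$ generate $\rgr A$, so every $P_y$ lies in $\add\{P_x \mid x \in \Gamma \cdot Y\}$. By Lemma~\ref{lem-split}, $X = \Gamma \cdot Y$.
\end{proof}

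\section{Periodic graphs}\label{sec-graphs}

In this section we compare the two actions on $X$. No algebra is involved, and we temporarily write $\Gamma$ multiplicatively.

A {\em graph} is a set with a reflexive relation $\to$. It is {\em connected} if it is so when directions are ignored. We write $x \reach y$, and call $y$ a {\em successor} of $x$, if there is a directed path from $x$ to $y$. An {\em admissible graph} is a connected graph $X$ with a free action $x \mapsto x + g$ of $\zed^n$ by automorphisms, having finitely many orbits, such that for all $x, y \in X$:

\smallskip
(A1) $x \reach y + g$ for some $g \in \zed^n$;

(A2) the set $\{g \mid x \to y + g\}$ is contained in a translate of $\nat^n$.

\begin{theorem}\label{thm-rigid}
Let $X$ be an admissible graph with $t$ orbits under $\zed^n$. Let an abelian group $\Gamma$ act on $X$ by automorphisms, with finitely many orbits. Then there are a map $p: X \to \reals^n$ and a homomorphism $L: \Gamma \to \reals^n$ such that
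\[ p(x+g) = p(x) + g, \qquad p(\gamma x) = p(x) + L(\gamma) \]
for all $x \in X$, $g \in \zed^n$ and $\gamma \in \Gamma$. Further, $tL(\Gamma)$ is a subgroup of finite index in $\zed^n$.
\end{theorem}

We will apply the next lemma to both groups.

\begin{lemma}\label{lem-monoid}
Let an abelian group $\Gamma$ act on a connected graph $T$ with finitely many orbits. Suppose that for all $x, y \in T$ there is $\gamma$ with $x \reach \gamma y$. Then
\[ S_\Gamma = \{\gamma \in \Gamma \mid x \reach \gamma x \text{ for all } x \in T\} \]
is a submonoid that generates $\Gamma$ as a group. For each $\gamma \in S_\Gamma$ there is an $N$ such that every $x$ is joined to $\gamma x$ by a directed path of length $N$.
\end{lemma}

\begin{proof}
Clearly $S_\Gamma$ is a submonoid. The last statement holds because $\Gamma$ is abelian, there are finitely many orbits, and paths may be lengthened by loops. Let $K$ be the subgroup generated by $S_\Gamma$.

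Suppose that a directed path from some $z$ to $\gamma z$ meets every orbit. Given $x$, we may translate the path so that it passes through $x$. Following it from $x$ to its end, and then following the $\gamma$-translate of its initial segment, we get a path from $x$ to $\gamma x$ that still meets every orbit. In particular $\gamma \in S_\Gamma$. By hypothesis such a path exists for some $\gamma = \gamma_0$. If now $x \reach \gamma x$ for a single $x$, then there is a path $x \reach \gamma x \reach \gamma_0 \gamma x$ meeting every orbit. Hence $\gamma_0\gamma \in S_\Gamma$ and $\gamma \in K$.

Write $x \approx y$ if $x \reach \kappa y$ for some $\kappa \in K$. This relation is transitive and contains $\to$. If $y \to x$, choose $\gamma$ with $x \reach \gamma y$; then $y \reach \gamma y$, so $\gamma \in K$ and $x \approx y$. As $T$ is connected, $x \approx y$ for all $x$ and $y$. Thus for any $\gamma$ we have $x \reach \kappa \gamma x$ for some $\kappa \in K$, and so $\gamma \in K$.
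\end{proof}

Steps 2--4 below adapt the proof of the Choquet--Deny theorem \cite{CD}, which identifies the minimal positive harmonic functions on an abelian group with exponentials. See \cite{Ri} for versions of that theorem on graphs with group actions.

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
Let $S \subseteq \zed^n$ be the monoid given by Lemma~\ref{lem-monoid} for the action of $\zed^n$ on $X$, so that $S - S = \zed^n$. If $z \reach x + s - s'$ with $s, s' \in S$, then $z \reach x + s$. Using (A1) and adding the resulting elements $s$, we obtain:
\begin{equation}\label{eq-directed}
\text{for $x \in X$ and finite $Y \subseteq X$, some $s \in S$ has $z \reach x+s$ for all $z \in Y$.}
\end{equation}

{\em Step 1: a closed subgraph.} The relation $\reach$ induces a preorder on the finite set of $\Gamma$-orbits. Let $T$ be the union of the orbits in a maximal equivalence class. Then $T$ is $\Gamma$-stable and contains all successors of its points; in particular $T + S \subseteq T$. Any two points of $T$ have a common successor by \eqref{eq-directed}, so $T$ is connected. Thus Lemma~\ref{lem-monoid} applies to the action of $\Gamma$ on $T$.

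{\em Step 2: eigenfunctions.} Let $\ell$ be a linear form on $\reals^n$ with positive coefficients, and let $x_1, \ldots, x_t$ represent the $\zed^n$-orbits. The $t \times t$ matrix with entries
\[ m_{ij} = \sum_{g \,:\, x_i \to x_j + g} e^{-\ell(g)} \]
is finite by (A2), and irreducible by (A1). By the Perron--Frobenius theorem it has an eigenvector $(a_i)$ with positive entries and eigenvalue $\lambda > 0$. The function $u(x_i + g) = a_i e^{-\ell(g)}$ on $X$ then satisfies
\begin{equation}\label{eq-eigen}
\sum_{y \,:\, x \to y} u(y) = \lambda u(x).
\end{equation}
Let $\mathcal{C}$ be the cone of functions $T \to [0,\infty)$ that satisfy \eqref{eq-eigen} at every $x \in T$. It contains $u|_T$. If $v \in \mathcal{C}$, then $x \mapsto v(\gamma x)$ and $x \mapsto v(x+s)$ lie in $\mathcal{C}$ for all $\gamma \in \Gamma$ and $s \in S$. Also
\begin{equation}\label{eq-harnack}
v(y) \leq \lambda^N v(x) \quad \text{if there is a directed path of length $N$ from $x \in T$ to $y$.}
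\end{equation}

{\em Step 3: if $v \in \mathcal{C}$ and $v \leq cu$ for a constant $c$, then $v$ is a multiple of $u|_T$.} Put $\phi = v/u$, so that $0 \leq \phi \leq c$. Fix $s \in S$ and a sign, and for $x \in T$ put $\delta(x) = \pm(\phi(x+s) - \phi(x))$. Let $M = \sup \delta$. The function
\[ (M - \delta(x))\, u(x) = M u(x) \mp \bigl(e^{\ell(s)} v(x+s) - v(x)\bigr) \]
is nonnegative and satisfies \eqref{eq-eigen}, so it lies in $\mathcal{C}$. By \eqref{eq-harnack} and Lemma~\ref{lem-monoid}, there is a constant $K$ with $M - \delta(x+s) \leq K(M - \delta(x))$ for all $x \in T$. Hence, for $q \geq 1$,
\[ c \;\geq\; \sum_{j=0}^{q-1} \delta(x+js) \;\geq\; qM - (M - \delta(x)) \sum_{j=0}^{q-1} K^j. \]
Letting $\delta(x)$ tend to $M$ gives $qM \leq c$ for all $q$, and so $M \leq 0$. As the sign was arbitrary, $\phi(x+s) = \phi(x)$.

Since $S - S = \zed^n$, it follows that $\phi$ is constant on the intersection of $T$ with each $\zed^n$-orbit. So $\phi$ attains its maximum $\mu$ at some $x \in T$. The function $\mu u - v \in \mathcal{C}$ vanishes at $x$, and hence at all successors of $x$. By (A1) these meet every $\zed^n$-orbit, so $\phi = \mu$ on $T$.

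{\em Step 4: the map $p$.} Let $\gamma \in S_\Gamma$. By \eqref{eq-harnack} and Lemma~\ref{lem-monoid}, $u \circ \gamma \leq \lambda^N u$ on $T$ for some $N$. By Step 3, $u \circ \gamma$ is a positive multiple of $u$ on $T$. The elements $\gamma$ with this property form a subgroup, which must be all of $\Gamma$.

Choose linearly independent forms $\ell_1, \ldots, \ell_n$ with positive coefficients, and let $u_1, \ldots, u_n$ be the corresponding functions. Define $p: X \to \reals^n$ by $\ell_i(p(x)) = -\log u_i(x)$. Then $p(x+g) = p(x) + g$ on $X$, so the fibres of $p$ have at most $t$ points. We have also shown that there is a homomorphism $L: \Gamma \to \reals^n$ with $p(\gamma x) = p(x) + L(\gamma)$ for $x \in T$.

{\em Step 5: $T = X$.} Let $x \in X$ and $y \in T$. Choose $s$ as in \eqref{eq-directed} for $x$ and $Y = p^{-1}(p(y))$. The points $y + js$, for $j \geq 0$, lie in $T$, which has finitely many $\Gamma$-orbits. So $L(\gamma) = -ms$ for some $\gamma \in \Gamma$ and $m \geq 1$. Then $\gamma y + ms \in Y$, whence $\gamma y + ms \reach x + s \reach x + ms$. Thus $\gamma y \reach x$, and $x \in T$.

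{\em Step 6: the image of $L$.} The group $\Lambda = \zed^n + L(\Gamma)$ acts on $p(X)$ by translation, preserving the sizes of the fibres of $p$. The quotient $\Lambda/\zed^n$ acts freely on the finite set $p(X)/\zed^n$, and
\[ t = \sum_{z \in p(X)/\zed^n} |p^{-1}(z)|. \]
Hence $|\Lambda/\zed^n|$ divides $t$, and $tL(\Gamma) \subseteq \zed^n$. Finally, $p(X)$ contains a coset of $\zed^n$ and is a finite union of cosets of $L(\Gamma)$. So $\zed^n \cap L(\Gamma)$ has finite index in $\zed^n$, and therefore so does $tL(\Gamma)$.
\end{proof}

\begin{corollary}\label{cor-affine}
Give $\zed^n$ and $\zed^m$ translation-invariant graph structures, the first of which is admissible. Then any graph isomorphism $f: \zed^n \to \zed^m$ with $f(0) = 0$ is a group isomorphism.
\end{corollary}

\begin{proof}
Use $f$ to transport the translation action of $\Gamma = \zed^m$ to $\zed^n$. In Theorem~\ref{thm-rigid} we have $t = 1$ and $p(x) = p(0) + x$. Thus $f^{-1}(\gamma) = \gamma \cdot 0 = L(\gamma)$.
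\end{proof}

\section{Equivalences of graded categories}\label{sec-main}

We now combine the last two sections and prove Theorems~\ref{ithm-main} and~\ref{ithm-conn}. Recall that if $A$ is $\nat^n$-graded and right noetherian, then $A_0$ is right noetherian, and generators of the right ideal $\bigoplus_{g \neq 0} A_g$ generate $A$ as a ring over $A_0$. So the next result applies whenever $A$ is right noetherian and $\rgr A$ is indecomposable.

\begin{theorem}\label{thm-main}
Let $A$ be an $\nat^n$-graded algebra such that $\rgr A$ is indecomposable and $A_0$ has a triangulation of length $t$. Assume that $A$ is finitely generated as a ring over $A_0$, or that $A$ is not triangular. For any $\Gamma$-graded algebra $B$, the following are equivalent:

(1) $\rgr A \simeq \rgr B$.

(2) There are a homomorphism $\alpha: \Gamma \to \zed^n$ with finite cokernel, and algebras $A'$ and $B'$ graded Morita equivalent to $A^{[\alpha]}$ and $B^{[t]}$ respectively, such that $B'$ is a bimodule twist of $A'$.

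Further, every equivalence $\rgr A \to \rgr B$ is a composite of the corresponding equivalences. If $A_0$ is semiperfect, we may take $B'$ to be a Zhang twist of $A'$.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) follows from Section~\ref{sec-three}. For the converse, we first make $X = X_A$ into an admissible graph in a way that is preserved by all order automorphisms. By Lemma~\ref{lem-conn}, the poset $X$ is connected.

Suppose that $A$ is not triangular. Put $x \to y$ if $x \leq y$; then (A2) is clear. Fix $i$, and let $J$ be the set of $j$ such that $(i,0) \leq (j,g)$ for some $g$. Then $e_j A e_l = 0$ for $j \in J$ and $l \notin J$. So $e = \sum_{l \notin J} e_l$ satisfies $(1-e)Ae = 0$ and $e \neq 1$. Hence $e = 0$, which is (A1).

Suppose instead that $A$ is generated by the $A_s$ with $s$ in a finite set $\Sigma \ni 0$. Put $x \to y$ if $x = y$ or one of $x, y$ covers the other. Since intervals are finite, this graph is connected, and since it is symmetric, (A1) holds. If $y = (j,h)$ covers $x = (i,g)$, then $e_i A_{h-g} e_j \neq 0$. This space therefore contains a nonzero product of elements of spaces $e_a A_s e_b$ with $s \in \Sigma$. The factors give a chain $x = x_0 \leq \cdots \leq x_l = y$, in which only one step can be strict. So $h - g \in \Sigma$. Thus the graph has finite valency, and (A2) holds.

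Now let $\Phi: \rgr A \to \rgr B$ be an equivalence. Apply Theorem~\ref{thm-rigid} to the action of Corollary~\ref{cor-action}, and put $\alpha = tL: \Gamma \to \zed^n$. Then $\alpha$ has finite cokernel, so $\alpha(\Gamma)$ has finitely many orbits on $p(X)$. Let $Z$ be a set of representatives, and let $D = p^{-1}(Z)$. This is a finite set, with $D + \alpha(\Gamma) = X$ and
\begin{equation}\label{eq-domain}
(t\gamma) \cdot D = p^{-1}(Z + \alpha\gamma) = D + \alpha\gamma \quad \text{for all $\gamma \in \Gamma$.}
\end{equation}
Put $P = \bigoplus_{x \in D} P_x$ and $Q = \Phi(P)$. The modules $P\ang{\alpha\gamma}$ generate $\rgr A$. By Corollary~\ref{cor-action} and \eqref{eq-domain},
\begin{equation}\label{eq-add}
\add Q\ang{t\gamma} = \add \Phi(P\ang{\alpha\gamma}).
\end{equation}
In particular, the modules $Q\ang{t\gamma}$ generate $\rgr B$. Let $A' = E(P,\alpha)$ and $B' = E(Q,t)$. These are graded Morita equivalent to $A^{[\alpha]}$ and $B^{[t]}$. By \eqref{eq-add}, the equivalence
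\[ \Theta = F_{Q,t} \circ \Phi \circ F_{P,\alpha}^{-1}: \rgr A' \to \rgr B' \]
satisfies $\add \Theta(A'\ang{\gamma}) = \add B'\ang{\gamma}$ for all $\gamma$. Lemma~\ref{lem-bimod} now gives (2), and $\Phi \cong F_{Q,t}^{-1} \circ \Theta \circ F_{P,\alpha}$.

If $A_0$ is semiperfect, then $P$ is a finite direct sum of modules with local endomorphism rings. Delete repeated summands from $P$, which does not change $\add P$, and again put $Q = \Phi(P)$. Both modules in \eqref{eq-add} are now sums of pairwise nonisomorphic modules with local endomorphism rings. By the Krull--Schmidt theorem they are isomorphic. Hence $\Theta(A'\ang{\gamma}) \cong B'\ang{\gamma}$, and Proposition~\ref{prop-sierra}(2) applies.
\end{proof}

\begin{corollary}\label{cor-conn}
Let $A$ be a fully graded $\nat^n$-graded algebra such that $A_0$ is not triangular, and let $B$ be any $\Gamma$-graded algebra. Then $\rgr A \simeq \rgr B$ if and only if $B$ is graded Morita equivalent to a bimodule twist of some $A^{[\alpha]}$. If $A_0$ is local, then Zhang twists suffice.
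\end{corollary}

\begin{proof}
Here $t = 1$, and the order relation makes $X = \zed^n$ an admissible graph by Lemma~\ref{lem-conn}. So the proof of Theorem~\ref{thm-main} applies. The map $p$ is a translation, and $D$ may be any set of coset representatives for $\alpha(\Gamma)$. Thus $A' = A^{[\alpha]}$, while $B'$ is graded Morita equivalent to $B$. If $A_0$ is local, then $P = \bigoplus_{c \in D} A\ang{c}$ has no repeated summands to delete.
\end{proof}

When $B$ satisfies the same hypotheses as $A$, no Morita equivalence is needed.

\begin{theorem}\label{thm-multi}
Let $A$ and $B$ be fully graded algebras, graded by $\nat^n$ and $\nat^m$ respectively, such that $A_0$ and $B_0$ are not triangular. Then $\rgr A \simeq \rgr B$ if and only if $m = n$ and $B$ is a bimodule twist of $A^{[\alpha]} = \bigoplus_g A_{\alpha g}$ for some $\alpha \in GL_n(\zed)$. If $A_0$ and $B_0$ are local, this is a Zhang twist.
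\end{theorem}

\begin{proof}
Let $\Phi$ be an equivalence, and let $f: \zed^n \to \zed^m$ be as in Proposition~\ref{prop-poset}. Composing $\Phi$ with a shift, we may assume that $f(0) = 0$. By Corollary~\ref{cor-affine}, $\alpha = f^{-1}$ is a group isomorphism. We have $\add \Phi(A\ang{\alpha g}) = \add B\ang{g}$, so Lemma~\ref{lem-bimod} applies. An invertible bimodule between local rings is free of rank one on each side. The converse follows from Section~\ref{sec-three}.
\end{proof}

For $\nat$-gradings we can dispense with both $\alpha$ and the assumption that the algebras are fully graded.

\begin{theorem}\label{thm-N}
Let $A$ and $B$ be $\nat$-graded algebras such that $A_0$ and $B_0$ are not triangular. Then $\rgr A \simeq \rgr B$ if and only if $A$ is a bimodule twist of $B$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem-bimod}. Let $\Phi$ be an equivalence and let $f: \zed \to \zed$ be the induced isomorphism $X_A \to X_B$, normalized so that $f(0) = 0$. Let $\Supp A$ generate $d\zed$, where $d \geq 0$. By Lemma~\ref{lem-conn}, $X_A$ has $d$ components if $d > 0$, and infinitely many if $d = 0$. So $\Supp B$ also generates $d\zed$, and $f(d\zed) = d\zed$.

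If $d > 0$, then Corollary~\ref{cor-affine}, applied to the component $d\zed \cong \zed$, shows that $f$ acts on $d\zed$ as $\pm 1$. The sign is $+$, because $f$ maps any positive element of $\Supp A$ into $\nat$. Thus for any $d$ we have $\add \Phi(A\ang{g}) = \add B\ang{g}$ for all $g \in d\zed$. As in Lemma~\ref{lem-bimod}, we obtain invertible bimodules $L_g$ and isomorphisms
\[ \bbar{A}_{g,h} \cong L_g \otimes B_{h-g} \otimes L_h^* \qquad (g, h \in d\zed) \]
that respect multiplication.

Choose representatives $c$ for the cosets of $d\zed$, and put $L_{c+g} = L_g$ for $g \in d\zed$. In both $\bbar{A}$ and \eqref{eq-bimod}, the $(g,h)$ component is zero unless $h - g \in d\zed$, and the block belonging to each coset is a copy of the block belonging to $d\zed$. So $\bbar{A}$ is isomorphic to \eqref{eq-bimod}.
\end{proof}

\section{Counterexamples}\label{sec-counter}

In this section we finish the proof of Theorem~\ref{ithm-range}, and then show that each hypothesis of Theorem~\ref{ithm-main} is needed. All algebras are $\zed$-graded.

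We begin with a construction based on the random bipartite graph. The use of universal sequences to obtain translation-invariant models of the random graph is described in \cite{Ca}. Let $N$ be a nonzero $(R_1, R_2)$-bimodule, and let $z$ be a central variable of degree $1$. For $S \subseteq \nat$, put
\[ A(S) = \begin{pmatrix} R_1 & \bigoplus_{s \in S} N z^s \\ 0 & R_2 \end{pmatrix}. \]
Let $\Delta(S)$ be the bipartite graph on two copies of $\zed$ in which the left vertex $i$ is joined to the right vertex $j$ when $j - i \in S$. A graded $A(S)$-module consists of $R_1$-modules $U_i$, $R_2$-modules $V_j$, and an arbitrary $R_2$-map $U_i \otimes_{R_1} N \to V_j$ for each edge. Hence any side-preserving isomorphism $\Delta(S) \cong \Delta(S')$ gives an equivalence $\rgr A(S) \simeq \rgr A(S')$.

Call $S$ {\em universal} if $0 \in S$ and every finite word in $0$ and $1$ occurs in the characteristic sequence of $S$. Listing all words, separated by long enough strings of zeros, gives a universal set $S$ of density $0$. Then $S' = \{0\} \cup (\nat \setminus S)$ is universal of density $1$.

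\begin{lemma}\label{lem-random}
If $S$ and $S'$ are universal, then $\Delta(S)$ is connected and $\rgr A(S) \simeq \rgr A(S')$.
\end{lemma}

\begin{proof}
Every word occurs arbitrarily far along the characteristic sequence of $S$. So, given disjoint finite sets $I_1$ and $I_2$ of vertices on one side of $\Delta(S)$, infinitely many vertices on the other side are joined to all of $I_1$ and none of $I_2$. In particular $\Delta(S)$ is connected. As $\Delta(S')$ has the same property, any side-preserving isomorphism between finite induced subgraphs extends to include any given vertex of either graph. Alternating between the two graphs gives a side-preserving isomorphism $\Delta(S) \cong \Delta(S')$.
\end{proof}

\begin{theorem}\label{thm-range}
For a $k$-algebra $R$ the following are equivalent:

(1) Whenever $A$ and $B$ are $\nat$-graded algebras with $A_0 \cong B_0 \cong R$ and $\rgr A \simeq \rgr B$, we have $\bbar{A} \cong \bbar{B}$.

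(2) $R$ is not triangular, and every invertible $R$-bimodule is free of rank one as a right module.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1). By Theorem~\ref{thm-N}, $\bbar{A}$ has the form \eqref{eq-bimod}. Each $L_g$ is free of rank one over $B_0$, so $\bbar{A} \cong \bbar{B}$.

(1) $\Rightarrow$ (2). Suppose that $(1-e)Re = 0$ with $e \neq 0, 1$. Put $R_1 = eRe$ and $R_2 = (1-e)R(1-e)$. If $eR(1-e) \neq 0$, take this bimodule for $N$, and let $S \neq S'$ be universal. If $eR(1-e) = 0$, take $N = R_1 \otimes_k R_2$, $S = \{1\}$ and $S' = \{2\}$; then both graphs are perfect matchings. In either case $A(S)$ and $A(S')$ have degree zero part $R$ and equivalent graded module categories. Their supports differ, so their $\zed$-algebras are not isomorphic, contrary to (1).

Now let $L$ be an invertible $R$-bimodule. Put $A = R \oplus Lz$ and $B = R \oplus Rz$, with $z^2 = 0$. Taking $L_g = L^{\otimes (-g)}$ in \eqref{eq-bimod} shows that $A$ is a bimodule twist of $B$. By (1), $\bbar{A} \cong \bbar{B}$. Hence $\bbar{A}_{0,1} = L$ is free of rank one over $\bbar{A}_{1,1} = R$.
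\end{proof}

Say that $A$ and $B$ are {\em commensurable} if, for some nonzero integers $r$ and $s$, the algebras $A^{[r]}$ and $B^{[s]}$ are graded Morita equivalent to algebras that are bimodule twists of each other. For $\zed$-gradings this follows from condition (2) of Theorem~\ref{thm-main}, whatever the value of $t$. Call two subsets of $\reals$ {\em close} if each lies within a bounded distance of the other.

\begin{lemma}\label{lem-support}
If $A$ and $B$ are commensurable, there are an equivalence $\Phi: \rgr A \to \rgr B$ and a nonzero $\rho \in \mathbb{Q}$ such that $\Supp \Phi(M)$ and $\rho \Supp M$ are close for all $M$, with a bound independent of $M$.
\end{lemma}

\begin{proof}
The property is preserved by composites and inverses. We have $M_i = \hom(A\ang{i}, M)$, so the equivalences of Lemma~\ref{lem-bimod} preserve supports. It remains to treat $F_{P,r}$. There is a constant $b$ such that $P \in \add\{A\ang{i} \mid |i| \leq b\}$ and $A\ang{i} \in \add\{P\ang{rj} \mid |rj - i| \leq b\}$ for all $i$; it suffices to check the second condition for $0 \leq i < |r|$. Then $r \Supp F_{P,r}(M)$ and $\Supp M$ lie within distance $b$ of each other.
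\end{proof}

In each example below, $\rgr A \simeq \rgr B$ but $A$ and $B$ are not commensurable, and $A$ satisfies all the hypotheses of Theorem~\ref{ithm-main} except the one named.

\begin{example}\label{eg-fg}
{\em Finite generation or non-triangularity.} Take $R_1 = R_2 = N = k$. Let $A = A(S)$ and $B = A(S')$, where $S$ and $S'$ are universal of densities $0$ and $1$. All homogeneous components are finite-dimensional. By Lemmas~\ref{lem-random} and~\ref{lem-conn}, the two categories are equivalent and indecomposable. The support of a finitely generated projective $A$-module lies in finitely many translates of $S$, and so has density $0$. If $\Phi$ were as in Lemma~\ref{lem-support}, then $\Supp B = S'$ would be close to a multiple of $\Supp \Phi^{-1}(B)$, and would also have density $0$.
\end{example}

\begin{example}\label{eg-irrational}
{\em The condition on idempotents.} Let $\mathcal{D}$ be the algebra of $k$-valued functions on $\reals$ spanned by the characteristic functions of bounded intervals $[a,b)$. Put
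\[ H = \bigoplus_{m \in \nat + \nat\sqrt{2}} \mathcal{D} z^m, \qquad (\phi z^m)(\psi z^{m'}) = \phi\, \psi(\,\cdot + m)\, z^{m+m'}. \]
Fix $0 < \theta \leq 1$, and let $1_i$ be the characteristic function of $[i\theta, (i+1)\theta)$. Then $H = \bigoplus_{i,j} 1_i H 1_j$ is a $\zed$-algebra, and translation by $\theta$ is an automorphism of degree $1$. A $\zed$-algebra with such an automorphism is associated to a graded algebra \cite[Proposition~3.3]{Si1}, so $H \cong \bbar{A_\theta}$ for some $A_\theta$. The category $\rgr A_\theta$ of unitary $H$-modules does not depend on $\theta$.

The algebra $A_\theta$ is $\nat$-graded, and its degree zero part $1_0\mathcal{D}$ is commutative and von Neumann regular. It is generated over $1_0\mathcal{D}$ by the finitely many nonzero elements $1_0 z^m 1_j$ with $m \in \{1, \sqrt{2}\}$. A product decomposition of $\rgr A_\theta$ would give idempotents in the rings $1_i\mathcal{D}$ that together form a nonconstant function on $\reals$ commuting with $H$. This function would have a discrete set of jumps and periods $1$ and $\sqrt{2}$, which is impossible. So $\rgr A_\theta$ is indecomposable.

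Let $J = \bigoplus_{m > 0} \mathcal{D} z^m$, which corresponds to the ideal $(A_\theta)_{\geq 1}$. Simple graded modules are killed by $J$, and every module over a commutative von Neumann regular ring has zero radical. So the radical of any $M \in \rgr A_\theta$ is $MJ$, and $\rad^q M = MJ^q$.

Let $P \neq 0$ be a finitely generated projective. We claim that the lowest degree in $\rad^q P$ is $q/\theta + O(1)$ as $q \to \infty$. It is at least this, since $J^q$ involves only exponents $m \geq q$. On the other hand, $P$ embeds in a finite sum of rows of $H$, on which right multiplication by $z^q$ is injective. So if $0 \neq v \in P_j$, then $v \cdot 1_j z^q$ is a nonzero element of $PJ^q$, with components in degrees $q/\theta + O(1)$. This proves the claim.

Suppose that $\Phi: \rgr A_\theta \to \rgr A_{\theta'}$ and $\rho$ are as in Lemma~\ref{lem-support}. The supports of $P$ and $\Phi(P)$ are bounded below and unbounded above, so $\rho > 0$. As $\Phi$ preserves radicals, the claim gives $1/\theta' = \rho/\theta$. Thus $A = A_\theta$ and $B = A_{\theta'}$ are not commensurable when $\theta/\theta'$ is irrational.
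\end{example}

The last two pairs of algebras were found by Sierra.

\begin{example}\label{eg-weyl}
{\em Nonnegativity of the grading.} Let $k$ be algebraically closed of characteristic $0$, and let $A$ be the first Weyl algebra, with generators $x$ and $y$ in degrees $1$ and $-1$. This is a finitely generated noetherian domain with no zero homogeneous component, so $\rgr A$ is indecomposable. By \cite[Section~1]{Si2}, there is an algebra $B$ with $\rgr A \simeq \rgr B$ that has a one-dimensional graded module. A graded $A$-module with finite support is killed by a power of $x$, and so is zero because $A$ is simple. By Lemma~\ref{lem-support}, $A$ and $B$ are not commensurable.
\end{example}

\begin{example}\label{eg-product}
{\em Indecomposability.} As in \cite[Example~5.2]{Si1}, let $A = k[x] \times k[y]$ with $x$ and $y$ in degree $1$, and let $B$ be the same ring with $y$ in degree $-1$. Then $\rgr A \simeq \rgr B$. Finitely generated projective $A$-modules have support bounded below, while $\Supp B = \zed$. So Lemma~\ref{lem-support} applies once more.
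\end{example}

\end{document}
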